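\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\SL}{\operatorname{SL}}

\title{Gravitating vortices on the sphere by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garcia-Fernandez, Pingali and Yao proved that the gravitating vortex equations
with topological constant $c\geqslant 0$ have a solution of every admissible
volume, provided that the divisor of the Higgs field is GIT polystable. We give a
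short proof, in which the solution is obtained by minimizing an explicit
functional of two real functions on the round sphere. Coercivity follows from a
pointwise bound and a subcritical Moser--Trudinger inequality, whose proof is
included. The cases $c=0$ and $c>0$ are treated together, and no earlier result
about vortices is used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $L$ be a holomorphic line bundle of degree $N>0$ on a compact Riemann surface
$\Sigma$, let $\bm\phi$ be a non-zero holomorphic section of $L$, and let
$\tau>0$. Given a K\"ahler form $\omega$, an Abelian vortex is a Hermitian metric
$h$ on $L$ with $i\Lambda_\omega F_h=\frac12(\tau-|\bm\phi|_h^2)$. By the work of
Noguchi, Bradlow and Garc\'ia-Prada \cite{Noguchi,Bradlow,GP}, there is one
exactly when the volume $V=\Vol_\omega$ is \emph{admissible}, meaning that
\begin{equation}\label{eq:admissible}
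V>\frac{4\pi N}{\tau}.
\end{equation}

\'Alvarez-C\'onsul, Garcia-Fernandez and Garc\'ia-Prada \cite{AGG} made $\omega$
a second unknown, coupled to $h$ through the \emph{gravitating vortex equations}
\begin{equation}\label{eq:GV}
\begin{split}
i\Lambda_\omega F_h+\tfrac12(|\bm\phi|_h^2-\tau)&=0,\\
S_\omega+\alpha(\Delta_\omega+\tau)(|\bm\phi|_h^2-\tau)&=c.
\end{split}
\end{equation}
Here $\alpha>0$ is a coupling constant, $S_\omega$ is the Gauss curvature, and
$\Delta_\omega=2i\Lambda_\omega\bar\partial\partial$ is the non-negative
Laplacian. Integrating gives $cV=2\pi(\chi(\Sigma)-2\alpha\tau N)$, so that
$c\geqslant0$ if and only if $\Sigma\cong\PP^1$ and
$\alpha\leqslant\frac1{\tau N}$. At the endpoint $\alpha=\frac1{\tau N}$, where
$c=0$, the system is called the Einstein--Bogomol'nyi equations and models cosmic
strings.

On $\PP^1$, solvability depends on the divisor $D$ of $\bm\phi$. For $c=0$, Yang
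\cite{Yang95,Yang97} constructed solutions under conditions on the multiplicities
of $D$, which amount to polystability for the action of $\SL(2,\CC)$ in the sense
of Geometric Invariant Theory (GIT) \cite{AGG,AGGP}. Further solutions were found
by Han and Sohn \cite{HanSohn}. The existence problem for $c\geqslant 0$ and
prescribed volume was settled by Garcia-Fernandez, Pingali and Yao in the two
theorems below, and our purpose is to give a simpler proof of both.

\begin{theorem}[{\cite[Theorem 1.1]{GPY}}]\label{th:EB}
If $D$ is GIT polystable, then every $V>\frac{4\pi N}{\tau}$ is the volume of a
smooth solution $(\omega,h)$ of the Einstein--Bogomol'nyi equations on
$(\PP^1,L,\bm\phi)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{GPY}}]\label{th:GV}
If $D$ is GIT polystable and $0<\alpha<\frac1{\tau N}$, then every
$V>\frac{4\pi N}{\tau}$ is the volume of a smooth solution $(\omega,h)$ of
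\eqref{eq:GV} on $(\PP^1,L,\bm\phi)$.
\end{theorem}

The proof in \cite{GPY} starts from Yang's solutions and follows two continuity
paths, first in $V$ and then in $\alpha$. Openness requires a LeBrun--Simanca
argument when $D$ is strictly polystable. Closedness requires curvature
estimates, Cheeger--Gromov compactness, and the theory of collapse when $c=0$.
The limiting divisor is then identified using the converse theorem, that
existence implies polystability. This converse was stated in \cite{AGGP}, and its
proof was corrected in \cite{AGGPY} by means of pluripotential theory. (For
$c=0$, Yao \cite[Section 2]{Yao} identifies such limits with the Futaki invariant
instead.)

Our proof needs none of these steps. In Section \ref{sec:equations} we obtain
\eqref{eq:GV}, with the volume prescribed, from the Euler--Lagrange equations of
a functional $\cF$. Its only term that is not linear or quadratic is the
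logarithm of an integral, whose integrand contains the factor
$(\Phi^\tau e^{-\Phi})^{2\alpha}$, with $\Phi=|\bm\phi|_h^2$. The main idea is to
estimate this factor by
\[
\Phi^\tau e^{-\Phi}\leqslant C\,\Phi^\theta,\qquad \theta\approx\frac{4\pi N}{V}.
\]
Admissibility says that $\theta<\tau$, so the bound is valid. Lowering the
exponent from $\tau$ to $\theta$ introduces a weight that is singular along $D$.
Set $s=2\alpha(\tau-\frac{4\pi N}{V})>0$, and let $m$ be the largest multiplicity
of $D$. The weighted Moser--Trudinger inequality of Section \ref{sec:MT} then
makes $\cF$ coercive as soon as
\[
1-\tfrac N2\,s<1-ms,
\]
and this is the stability condition $m<\frac N2$. For a strictly polystable
divisor we work with even functions, which doubles the right-hand side. The
estimate and the minimization are carried out in Section \ref{sec:existence}.

Several ingredients are known. The semilinear system in Lemma \ref{lem:reduction}
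is a rescaled form of the one in \cite[Lemma 4.3]{AGG} and
\cite[Section 2.1]{AGGP}, and for $c=0$ it is the equation studied by Yang. The
inequalities of Section \ref{sec:MT} are non-sharp forms of those of Moser
\cite{Moser71,Moser73}, Chen \cite{Chen} and Troyanov \cite{Troyanov}. Minimizing
among even functions is Moser's device \cite{Moser73}, and the way in which
stability enters parallels Troyanov's existence theorem for conical metrics. The
closest variational work on \eqref{eq:GV} is \cite{AGGPY}, where a non-local
functional on K\"ahler potentials, the reduced $\alpha$-K-energy, is used to prove
the converse theorem and uniqueness results. The functional $\cF$ resembles
instead that of Ding \cite{Ding}. What we believe to be new is the use of $\cF$
for \eqref{eq:GV}, together with the coercivity estimate of Proposition
\ref{prop:coercive}.

\section{The equations on the round sphere}\label{sec:equations}

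In this section we fix notation, reduce \eqref{eq:GV} to a semilinear system, and
state the variational result that implies Theorems \ref{th:EB} and \ref{th:GV}.
Throughout the paper,
\begin{equation}\label{eq:constants}
0<\alpha\leqslant\frac1{\tau N},\qquad V>\frac{4\pi N}{\tau},\qquad
c=\frac{4\pi(1-\alpha\tau N)}{V}\geqslant0 .
\end{equation}

\subsection{Polystable divisors and background metrics}

Write $D=\sum_j n_jp_j$ with the $p_j$ distinct, and set $m=\max_j n_j$. We assume
that $D$ is polystable. By \cite[Ch.~4, Proposition 4.1]{MFK}, this means that
either $m<\frac N2$ (the stable case), or $D=\frac N2p_1+\frac N2p_2$ (the
strictly polystable case).

Choose an affine coordinate $z$ on $\PP^1$, with $p_1=0$ and $p_2=\infty$ in the
strictly polystable case. Stereographic projection identifies $\PP^1$ with the
unit sphere $S^2\subset\RR^3$. Let
\[
\omega_0=\frac{i\,dz\wedge d\bar z}{2\pi(1+|z|^2)^2}
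\]
be the round form of volume $1$, so that $S_{\omega_0}=4\pi$. The Laplacian
$\Delta$, the norms of $1$-forms, and all integrals refer to this metric and its
probability measure. We write $\overline u=\int u$ and $\|du\|^2=\int|du|^2$.

Let $|x-y|$ denote the distance in $\RR^3$. If $y$ is the point $z=0$, then
$|x-y|^2=4|z|^2/(1+|z|^2)$. By this formula and rotation invariance,
\begin{equation}\label{eq:Green}
\Delta_x\log|x-y|^2=4\pi(1-\delta_y)\qquad\text{for all } y\in S^2 .
\end{equation}
The same formula shows that there is a smooth Hermitian metric $h_0$ on $L$ with
\[
|\bm\phi|^2_{h_0}=P,\qquad P(x):=\prod_j|x-p_j|^{2n_j}.
\]
Away from $D$ we have $iF_{h_0}=\frac12(\Delta\log P)\,\omega_0=2\pi N\omega_0$,
and by continuity $iF_{h_0}=2\pi N\omega_0$ everywhere.

We define an integer $k$ and a Hilbert space $H$ as follows.
\begin{itemize}
\item If $D$ is stable, $k=1$ and $H$ is the real Sobolev space $W^{1,2}(S^2)$.
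\item If $D$ is strictly polystable, $k=2$ and $H\subset W^{1,2}(S^2)$ is the
closed subspace of even functions, $u(-x)=u(x)$. In this case $p_2=-p_1$, so $P$
is even.
\end{itemize}

\subsection{A semilinear system}

To a pair of real functions $(f,v)$ we associate
\begin{equation}\label{eq:W}
\Phi=Pe^f,\qquad W=2\alpha(\tau f-\Phi)+2\sqrt c\,v,\qquad
\rho=\frac{Ve^W}{\int e^W}.
\end{equation}

\begin{lemma}\label{lem:reduction}
Suppose that $f,v\in C^\infty(S^2)$ satisfy
\begin{equation}\label{eq:EL}
\begin{split}
\Delta f&=(\tau-\Phi)\rho-4\pi N,\\
\Delta v&=\sqrt c\,(\rho-V).
\end{split}
\end{equation}
Then $(\omega,h)=(\rho\,\omega_0,e^fh_0)$ solves \eqref{eq:GV}, and
$\Vol_\omega=V$.
\end{lemma}

\begin{proof}
The function $\rho$ is smooth and positive, with integral $V$. We have
$|\bm\phi|_h^2=\Phi$ and
\[
iF_h=\big(2\pi N+\tfrac12\Delta f\big)\omega_0=\tfrac12(\tau-\Phi)\,\omega,
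\]
which is the first equation in \eqref{eq:GV}. For the second, we use the
conformal change formulas $\rho S_\omega=4\pi+\frac12\Delta\log\rho$ and
$\rho\Delta_\omega=\Delta$. Since $\log\rho-W$ is constant,
\begin{align*}
\rho\,\big(S_\omega+\alpha(\Delta_\omega+\tau)(\Phi-\tau)\big)
&=4\pi+\tfrac12\Delta W+\alpha\Delta\Phi-\alpha\tau(\tau-\Phi)\rho\\
&=4\pi+\alpha\tau\Delta f+\sqrt c\,\Delta v-\alpha\tau(\Delta f+4\pi N)\\
&=cV+c(\rho-V)=c\rho.\qedhere
\end{align*}
\end{proof}

\subsection{Main result}

For $(f,v)\in H\times H$, let $E(f,v)=\alpha\|df\|^2+\|dv\|^2$ and
\begin{equation}\label{eq:F}
\cF(f,v)=E(f,v)+8\pi\alpha N\,\overline f+2\sqrt c\,V\,\overline v
-V\log\int e^{W}.
\end{equation}
Adding a constant to $v$ does not change $\cF$. Since $\Phi\geqslant0$, we have
\begin{equation}\label{eq:crude}
0<e^W\leqslant e^{2\alpha\tau f+2\sqrt c\,v},
\end{equation}
so $\cF$ is finite by Lemma \ref{lem:MT} below.

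\begin{theorem}\label{th:main}
Assume \eqref{eq:constants} and that $D$ is polystable. Then $\cF$ attains its
infimum on $H\times H$, and every minimizer is a smooth solution of
\eqref{eq:EL}.
\end{theorem}

By Lemma \ref{lem:reduction}, this implies Theorem \ref{th:EB} when
$\alpha=\frac1{\tau N}$, and Theorem \ref{th:GV} when $\alpha<\frac1{\tau N}$.

\section{A weighted Moser--Trudinger inequality}\label{sec:MT}

The results of this section are classical. We do not need the endpoint
constants, and without them there is a short proof. It combines the use of
Jensen's inequality for potentials, as in Brezis--Merle \cite{BM}, with the
duality between entropy and energy, as in \cite{CL,Beckner,Berman}. From now on,
$C$ denotes constants that are independent of the functions being estimated.

\begin{lemma}\label{lem:MT}
If $0<t<k$, then for all $\psi\in H$,
\[
\log\int e^\psi\leqslant\overline\psi+\frac{\|d\psi\|^2}{16\pi t}+C .
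\]
In particular, for each finite $p\geqslant1$, the map $\psi\mapsto e^\psi$ takes
bounded subsets of $H$ to bounded subsets of $L^p$.
\end{lemma}

\begin{proof}
By density and Fatou's lemma we may assume that $\psi\in H$ is smooth. Adding a
constant, we may also assume that $\int e^\psi=1$. Set
\[
G(x,y)=\begin{cases}-\log|x-y|^2&\text{if }k=1,\\
-\frac12\log|x-y|^2-\frac12\log|x+y|^2&\text{if }k=2.\end{cases}
\]
By rotation invariance, $A=\int G(\cdot,y)$ and $K=\int e^{tG(\cdot,y)}$ do not
depend on $y$. Both are finite, because the singularities of $e^{tG(\cdot,y)}$
have the form $|x\mp y|^{-2t/k}$ and $t<k$.

Let $U(x)=\int G(x,\cdot)\,e^{\psi}$, so that $\overline U=A$. By
\eqref{eq:Green}, and because $\psi$ is even when $k=2$,
\[
\Delta U=4\pi(e^\psi-1).
\]
In particular $U$ is smooth. We apply Jensen's inequality twice, both times for
the probability measure with density $e^\psi$:
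\[
\int(tU-\psi)e^\psi\leqslant\log\int e^{tU}
\leqslant\log\iint e^{tG(x,y)}e^{\psi(y)}=\log K .
\]
On the left, substitute $e^\psi=1+\frac1{4\pi}\Delta U$, integrate by parts and
complete the square:
\begin{align*}
\int(tU-\psi)e^\psi
&=tA-\overline\psi+\frac1{4\pi}\int\big(t|dU|^2-\langle d\psi,dU\rangle\big)\\
&\geqslant tA-\overline\psi-\frac{\|d\psi\|^2}{16\pi t}.
\end{align*}
As $\log\int e^\psi=0$, this proves the inequality with $C=\log K-tA$. The last
assertion follows by applying it to $p\psi$.
\end{proof}

\begin{lemma}\label{lem:weighted}
If $s>0$ and $0<b<k(1-ms)$, then for all $\psi\in H$,
\[
\log\int P^{-s}e^\psi\leqslant\overline\psi+\frac{\|d\psi\|^2}{16\pi b}+C .
\]
\end{lemma}

\begin{proof}
Choose $r$ with $b/k<r<1-ms$. By H\"older's inequality,
\[
\int P^{-s}e^\psi\leqslant\Big(\int P^{-s/(1-r)}\Big)^{1-r}
\Big(\int e^{\psi/r}\Big)^{r}.
\]
The first factor is finite, since $n_js/(1-r)<1$ for all $j$. To bound the
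second, apply Lemma \ref{lem:MT} to $\psi/r$ with $t=b/r<k$.
\end{proof}

\section{Coercivity and existence}\label{sec:existence}

In this section we prove Theorem \ref{th:main}. Both admissibility and
polystability are used in the following estimate, after which the direct method
applies in the usual way.

\subsection{The coercivity estimate}

\begin{proposition}\label{prop:coercive}
There is $\delta>0$ such that, for all $(f,v)\in H\times H$,
\[
\cF(f,v)\geqslant\delta\big(E(f,v)+|\overline f|\big)-C .
\]
\end{proposition}

\begin{proof}
Let $0<\theta<\tau$. The function $(\tau-\theta)\log\Phi-\Phi$ is bounded above
for $\Phi\in(0,\infty)$. Taking $\Phi=Pe^f$ gives
$\tau f-\Phi\leqslant\theta f-(\tau-\theta)\log P+C$ almost everywhere, and hence
\begin{equation}\label{eq:key}
e^W\leqslant C\,P^{-s(\theta)}e^{\psi},\qquad s(\theta):=2\alpha(\tau-\theta),
\qquad\psi:=2\alpha\theta f+2\sqrt c\,v\in H .
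\end{equation}
By the Cauchy--Schwarz inequality,
$\|d\psi\|^2\leqslant4(\alpha\theta^2+c)E(f,v)$. Put
\[
a(\theta):=\frac{V(\alpha\theta^2+c)}{4\pi}>0,
\]
and suppose that $b$ is a number with
\begin{equation}\label{eq:gap}
a(\theta)<b<k\big(1-m\,s(\theta)\big).
\end{equation}
Then \eqref{eq:key} and Lemma \ref{lem:weighted} give
\[
V\log\int e^W\leqslant2\alpha\theta V\,\overline f+2\sqrt c\,V\,\overline v
+\frac{a(\theta)}{b}\,E(f,v)+C,
\]
and therefore
\begin{equation}\label{eq:lower}
\cF(f,v)\geqslant\Big(1-\frac{a(\theta)}b\Big)E(f,v)
+2\alpha(4\pi N-\theta V)\,\overline f-C .
\end{equation}

The coefficient of $\overline f$ changes sign at $\theta_0=4\pi N/V$, which lies
in $(0,\tau)$ by admissibility. By \eqref{eq:constants},
\[
a(\theta_0)=\alpha N\theta_0+1-\alpha\tau N=1-\tfrac N2\,s(\theta_0).
\]
If $D$ is stable, then $k=1$ and $m<\frac N2$, so
$k(1-m\,s(\theta_0))>a(\theta_0)$. If $D$ is strictly polystable, then $k=2$ and
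$m=\frac N2$, so $k(1-m\,s(\theta_0))=2a(\theta_0)>a(\theta_0)$. In both cases we
can choose $b$ satisfying \eqref{eq:gap} at $\theta=\theta_0$.

By continuity there is $\varepsilon>0$ such that both values
$\theta=\theta_0\pm\varepsilon$ lie in $(0,\tau)$ and satisfy \eqref{eq:gap}. We
use \eqref{eq:lower} with $\theta=\theta_0-\varepsilon$ if
$\overline f\geqslant0$, and with $\theta=\theta_0+\varepsilon$ otherwise. The
coefficient of $E(f,v)$ is then one of two fixed positive numbers, and the linear
term equals $2\alpha\varepsilon V|\overline f|$.
\end{proof}

\begin{remark}
The crude bound \eqref{eq:crude}, which corresponds to $\theta=\tau$, would not
suffice. Indeed $a(\tau)=1+\frac{\alpha\tau}{4\pi}(\tau V-4\pi N)$ exceeds the
Moser--Trudinger threshold $1$ for every admissible volume.
\end{remark}

\subsection{Construction of the solution}

\begin{proof}[Proof of Theorem \ref{th:main}]
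\emph{Existence of a minimizer.} By Proposition \ref{prop:coercive}, $\cF$ is
bounded below. Take a minimizing sequence $(f_n,v_n)$, normalized by
$\overline{v_n}=0$. It is bounded in $H\times H$, by the same proposition and the
Poincar\'e inequality. By Rellich's theorem, a subsequence converges to some
$(f,v)\in H\times H$ weakly, in $L^2$, and almost everywhere. The corresponding
functions $e^{W_n}$ converge to $e^W$ almost everywhere, and they are bounded in
$L^2$ by \eqref{eq:crude} and Lemma \ref{lem:MT}. Vitali's theorem gives
$\int e^{W_n}\to\int e^W>0$. Since $E$ is weakly lower semicontinuous, $(f,v)$
minimizes $\cF$.

\emph{The Euler--Lagrange equations.} Let $(f,v)$ be any minimizer, and let
$\dot f,\dot v\in H$ be smooth. Along $(f+t\dot f,v+t\dot v)$, for
$|t|\leqslant1$, the $t$-derivative of $e^W$ is dominated by
$C(1+e^f)e^{2\alpha\tau f+2\sqrt c\,v}$, which is integrable by Lemma
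\ref{lem:MT}. We may therefore differentiate $\cF$ at $t=0$ under the integral
sign, which gives
\begin{equation}\label{eq:weak}
\begin{split}
0={}&2\alpha\int\Big(\langle df,d\dot f\rangle
+\big(4\pi N-(\tau-\Phi)\rho\big)\dot f\Big)\\
&+2\int\Big(\langle dv,d\dot v\rangle+\sqrt c\,(V-\rho)\,\dot v\Big).
\end{split}
\end{equation}
If $k=2$, then $f$, $v$, $\Phi$ and $\rho$ are even. As the antipodal map is an
isometry, \eqref{eq:weak} holds trivially for odd $\dot f,\dot v$. Thus, for
either value of $k$, it holds for all smooth $\dot f,\dot v$, and $(f,v)$ is a
weak solution of \eqref{eq:EL}.

\emph{Regularity.} By \eqref{eq:crude} and Lemma \ref{lem:MT}, the right-hand
sides of \eqref{eq:EL} lie in $L^p$ for all finite $p$. By $L^p$ elliptic
regularity, $f,v\in W^{2,p}$ for all finite $p$, so $f,v\in C^{1,\gamma}$ for
$0<\gamma<1$. The right-hand sides are smooth functions of $(x,f(x),v(x))$,
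because $P$ is smooth and $\int e^W$ is a positive constant. Repeated application
of Schauder theory shows that $f$ and $v$ are smooth.
\end{proof}

Together with Lemma \ref{lem:reduction}, this proves Theorems \ref{th:EB} and
\ref{th:GV}.

\end{document}
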